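\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\qed\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\begin{document}

\title[Discontinuous Compactifications of AH Einstein Metrics]
{Boundary Regularity for AH Einstein Metrics with Discontinuous Compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
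We prove boundary regularity for conformally compact Einstein metrics without assuming that the compactification is continuous. On a 4-manifold, a bounded and uniformly positive $L^{2,p}$ compactification with $p\ge 17/10$ can be replaced by one which is as smooth as its boundary metric. In every higher dimension, one derivative in $L^{5}$ is enough. For metrics in geodesic normal form no regularity or boundedness is needed: it suffices that the metrics of the level sets converge almost everywhere to the boundary metric.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction.}

The subject of this paper is the regularity at infinity of asymptotically hyperbolic (AH) Einstein metrics. Let $M$ be the interior of a compact manifold $\bar M$ of dimension $n+1\ge4$ with boundary $Y$, and let $g$ be a smooth metric on $M$ with
\begin{equation}\label{ein}
Ric_g=-ng .
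\end{equation}
For a smooth defining function $\rho$ of $Y$, put $\bar g=\rho^2g$. We call $\bar g$ an {\it $L^\infty$ compactification} if it lies between two positive multiples of a smooth metric on $\bar M$. It is an {\it $L^{k,p}$ compactification} if in addition its components have $k$ derivatives in $L^p$; for $kp>n+1$ this is the usual notion. When $\bar g$ has a trace on $Y$, the tangential part $\gamma$ of the trace is the {\it boundary metric}.

The regularity problem, which goes back to Fefferman and Graham \cite{FG}, asks whether $g$ has a compactification as smooth as $\gamma$, and how much must be known about $\bar g$ beforehand. The smooth structure at the boundary is allowed to change. Anderson's theorem \cite[Thm.~0.1]{A2}, see also \cite{A3}, gives a positive answer on 4-manifolds for $L^{2,p}$ compactifications with $p>4$. Helliwell \cite{He} treated all even dimensions, starting from a $C^{n,\sigma}$ compactification, and Jin \cite{J} reduced this to $C^{2,\sigma}$ when $n=3$. Both express reservations about the proof under the $L^{2,p}$ hypothesis, and we will not rely on it. For smooth $\gamma$, Chru\'sciel, Delay, Lee and Skinner \cite{CDLS} proved the optimal result in all dimensions, starting from a $C^2$ compactification, and Biquard and Herzlich \cite{BH} proved a local version.

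In all of this work $\bar g$ is at least continuous, so that $g$ is from the outset a small perturbation of the hyperbolic metric near each point at infinity. Our first result dispenses with this. Put
$$q_n=\frac{5n+2}{n+2}.$$

\begin{theorem}\label{t1}
Let $g$ satisfy \eqref{ein}, $n\ge3$. Suppose $\bar g$ is an $L^\infty$ compactification whose components lie in $C^0(\bar M)+L^{1,q_n}(\bar M)$, and whose boundary metric $\gamma$ is $C^{2,\alpha}$, $0<\alpha<1$. Then there is a homeomorphism $\Psi$ between collar neighborhoods of $Y$, equal to the identity on $Y$ and a diffeomorphism in the interior, such that $\rho^2\Psi^*g$ is a $C^{2,\alpha}$ metric up to $Y$, with boundary metric $\gamma$.
\end{theorem}

The Gagliardo--Nirenberg inequality gives $L^\infty\cap L^{2,p}\subset L^{1,2p}$. Moreover, statements (i) and (ii) below are proved for $C^{2,\alpha}$ compactifications in \cite[Thm.~1.1]{J} and \cite[Thm.~A]{CDLS} respectively. We therefore obtain:

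\begin{corollary}\label{c2}
Let $g$ be as in Theorem \ref{t1}; for instance, let $\bar g$ be an $L^{2,p}$ compactification with $p\ge q_n/2$. For $n=3$ this is the range $p\ge 17/10$.

{\rm (i)} If $n=3$ and $\gamma\in C^{m,\alpha}$, $m\ge2$, then $g$ has a $C^{m,\alpha}$ compactification with boundary metric $\gamma$.

{\rm (ii)} If $\gamma\in C^\infty$, then $g=\rho^{-2}(d\rho^2+g_\rho)$, $g_0=\gamma$, in suitable collar coordinates. Here $g_\rho$ is smooth up to $\rho=0$ if $n$ is odd, and is a smooth function of $x\in Y$, $\rho$ and $\rho^n\log\rho$ if $n$ is even.
\end{corollary}

The scale invariant spaces for this problem are $L^{1,n+1}$ and $L^{2,(n+1)/2}$, while $q_n<\min(n+1,5)$. Thus the hypothesis gives no control under rescaling. It allows a dense set of points of $Y$ near which $g$ might contain, at arbitrarily small scales, regions that are far from hyperbolic. The main task is to show that such regions do not occur. Discontinuous compactifications themselves do occur. Pulling back the hyperbolic metric of the half space by $(y,t)\mapsto(y+t\sin(\log|(y,t)|)v,\,t)$, with $v\in\RR^n$ small, gives a local example with flat $\gamma$ which is $L^{2,p}$ for all $p<(n+1)/2$.

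\medskip

Ideally one would assume nothing about $\bar g$ except that it takes the boundary value $\gamma$. In arbitrary coordinates we do not reach this, and we do not know whether $q_n$ is optimal. In particular the range $1\le p<17/10$ on 4-manifolds is left open. Our second result is that the ideal statement is true in geodesic normal form, the gauge in which the Fefferman--Graham expansion is written.

\begin{theorem}\label{t3}
Let $Y$ be a closed $n$-manifold, $n\ge3$, and let
\begin{equation}\label{nf}
g=\rho^{-2}(d\rho^2+g_\rho)
\end{equation}
be a smooth solution of \eqref{ein} on $Y\times(0,1]$. Suppose that for some sequence $\rho_j\to0$ the metrics $g_{\rho_j}$ converge almost everywhere on $Y$ to a $C^{2,\alpha}$ Riemannian metric $\gamma$. Then $g_\rho\to\gamma$ uniformly, and the conclusions of Theorem \ref{t1} and Corollary \ref{c2} hold. If $\gamma\in C^\infty$, then Corollary \ref{c2}{\rm(ii)} holds in the given coordinates.
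\end{theorem}

No bound on $g_\rho$, on its inverse or on the curvature is assumed. For metrics \eqref{nf} this covers $L^{k,p}$ compactifications for all $k,p\ge1$. By comparison, Shao \cite{S} derives the expansion from the normal form, in Lorentzian signature, under uniform bounds on a number of derivatives of $g_\rho$.

\medskip

In \S1 we separate the points near which $g$ is almost hyperbolic from the remaining, singular, points. In \S2 we prove decay estimates in which the singular points act as sources. These use the harmonic gauge of \cite{CDLS} and the linear theory of Lee \cite{L}, together with an energy estimate at the indicial root $0$. Theorem \ref{t1} is proved in \S3. The idea of using the boundary value of the distance function as a test function for the Yamabe quotient is due to Dutta and Javaheri \cite{DJ} and Li, Qing and Shi \cite{LQS}. It was applied to Liouville theorems by Chang and Ge \cite{CG} and by Mazurowski, Wang, Yao and Zhou \cite{MWYZ}, and Proposition \ref{p31} extends the computation of \cite{MWYZ} to rough metrics. In those papers boundary regularity is a hypothesis of the argument; here it is the conclusion. Theorem \ref{t3} is proved in \S4, where the monotonicity of the scalar curvature of a geodesic compactification, \cite[Prop.~1.4]{A2}, carries regularity from a dense subset of $Y$ to all of $Y$.

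\section{Model Metrics and Regular Points.}

Only a collar of one boundary component matters. So let $Y$ be connected, let $X=Y\times(0,\infty)$ with coordinates $(x,\rho)$, and let $g$ be a metric on $X$ satisfying \eqref{ein} for $\rho\le1$. We identify $Y$ with $Y\times\{0\}$, and put
$$r=-\log\rho,\qquad d\mu=dv_\gamma\,dr,\qquad Z_j=\{j\le r\le j+1\},\qquad s=\frac{2n}{n+2}.$$
Thus $q_n=1+2s$. Integrals against $\mu$ are taken over $\{\rho\le1\}$. A function $f$ {\it tends to $0$ in measure} if $\mu(\{|f|>\delta\}\cap Z_j)\to0$ for each $\delta>0$.

We first build a model metric, smoothing at scale $\rho$ much as in \cite{BL}. Let $P$ be the Schouten tensor of $\gamma$ and $J=\tr_\gamma P$. Using a finite atlas and a partition of unity, let $S_\rho$ be convolution at scale $\rho$ with a smooth compactly supported kernel of integral 1 whose first and second moments vanish. For small $\rho$ set
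$$g_o=\rho^{-2}(d\rho^2+\gamma^o_\rho),\qquad \gamma^o_\rho=S_\rho\gamma-\rho^2S_\rho P,$$
and extend $g_o$ to $X$ so that it is a product metric for large $\rho$. Let $\gamma_x$ be the quadratic Taylor polynomial of $\gamma$ at $x$. At $(x,\rho)$, the coordinate derivatives of order $j$ of $\gamma^o_\rho-(\gamma_x-\rho^2P(x))$ are $O(\rho^{2+\alpha-j})$. Hence $\rho^2g_o$ is $C^{2,\alpha}$ up to $Y$. Since $\gamma-\rho^2P$ is the beginning of the formal expansion of \cite{FG}, we also have
\begin{equation}\label{model}
|\nabla^j(Ric_{g_o}+ng_o)|=O(\rho^{2+\alpha}),\qquad j\ge0 .
\end{equation}
In \S\S1--3, norms, covariant derivatives, neighborhoods and balls $B_z(R)$ in $X$ refer to $g_o$ unless otherwise stated. The distance function of $g$ is denoted by $d$. The {\it displacement} of a map $\phi$ is the supremum of the distances from $z$ to $\phi(z)$.

Let $\HH=\{(y,t):y\in\RR^n,\ t>0\}$, with the hyperbolic metric $g_\HH$ and distance $d_\HH$. For $z=(x,\rho)$, take a chart of the atlas and compose it with an affine map, to get a parametrization $\kappa$ of $Y$ with $\kappa(0)=x$ and $\kappa^*\gamma$ Euclidean at $0$. Put $\iota_z(y,t)=(\kappa(\rho y),\rho t)$. Then $\iota_z^*g_o=g_\HH+O(\rho)$ on compact sets, with all derivatives. We will often use the fact that an isometry of $\HH$ with finite displacement is the identity.

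Until \S4 we assume that
\begin{equation}\label{bilip}
\Lambda^{-2}g_o\le g\le\Lambda^2g_o\quad\text{on }X .
\end{equation}
For an $L^\infty$ compactification this is arranged by changing $g$ in $\{\rho>1\}$. The space $(X,g_o)$ is Gromov hyperbolic, being roughly isometric to the hyperbolic cone over $Y$ of \cite[\S7]{BS} with a ray attached. The stability of quasi-geodesics, \cite[III.H.1.7]{BrH}, therefore gives the following. A minimizing $g$-geodesic joining $(x,\rho)$ to $(x',\rho')$, with $\rho,\rho'\le1$, lies within Hausdorff distance $C(\Lambda,g_o)$ of
\begin{equation}\label{morse}
(\{x\}\times[\rho,\ell])\cup(\{x'\}\times[\rho',\ell]),\qquad \ell=\rho+\rho'+d_\gamma(x,x').
\end{equation}
In particular it spends a bounded time in each layer $Z_j$.

Fix a large constant $C_o$, depending only on $\Lambda$ and $g_o$. A point $z$ is {\it $\eps$-regular} if $\rho(z)<\eps$ and there is a smooth embedding $\phi:\bar B_z(1/\eps)\to X$, of displacement less than $C_o$, with
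$$|\nabla^j(\phi^*g-g_o)|<\eps\qquad\text{for } j\le1/\eps .$$
The remaining points form the {\it singular set} $\Sigma_\eps$. Given $\eps$ and $R$, the $R$-neighborhood of $\Sigma_\eps$ is contained in $\Sigma_{\eps'}$ for some $\eps'>0$.

\begin{lemma}\label{l11}
Let $\rho(z_i)\to0$ and $\iota_i=\iota_{z_i}$. Under either of the following hypotheses, $z_i$ is $\eps$-regular for any given $\eps$ and all large $i$.

{\rm (i)} The distances $\iota_i^*d$ converge locally uniformly to $\Theta^*d_\HH$, where $\Theta$ is a homeomorphism of $\HH$ of displacement at most $C_o-1$.

{\rm (ii)} The metrics $\iota_i^*g$ converge locally in measure to $g_\infty=t^{-2}A$, where $A$ is a constant matrix whose tangential block is the identity.
\end{lemma}

\pf
If solutions of \eqref{ein} converge in the pointed Gromov--Hausdorff sense to a smooth manifold of the same dimension, then they converge smoothly, by means of embeddings uniformly close to the given approximations. This local statement follows from volume convergence and the harmonic radius estimate of \cite{A1}; see \cite[\S7]{CC2}. In case (i) it gives embeddings $\phi_i$ of larger and larger balls of $\HH$ with $\phi_i^*g\to g_\HH$ and $\iota_i^{-1}\phi_i\to\Theta^{-1}$. The maps $\phi_i\iota_i^{-1}$ are as required.

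In case (ii), let $d_\infty$ be a subsequential limit of $\iota_i^*d$. By \eqref{bilip}, the function $|\iota_i^*g-g_\infty|$ tends to $0$ in $L^1_{loc}$. By Fubini's theorem its integral along a suitable small translate of any given curve tends to $0$, and so $d_\infty\le d_{g_\infty}$. The segment inequality \cite[Thm.~2.11]{CC1} bounds the mean of the integrals of a non-negative function, along the minimizing geodesics joining two balls, by a multiple of its integral over a larger ball. So any two small balls are joined by minimizing geodesics of $\iota_i^*g$ along which the integral of $|\iota_i^*g-g_\infty|$ tends to $0$. Hence $d_\infty=d_{g_\infty}$.

By the first paragraph, $g_\infty$ satisfies \eqref{ein}. Its curvature is $-|dt|_A^2$, and so $A=dt^2+|dy+v\,dt|^2$ with $|v|\le\Lambda$. Thus (i) holds with $\Theta(y,t)=(y+tv,t)$.
\epf

The Sobolev hypothesis is used only through the next lemma.

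\begin{lemma}\label{l12}
Under the hypotheses of Theorem \ref{t1},
\begin{equation}\label{thin}
\int_{\Sigma_\eps}\rho^{-2s}\,d\mu<\infty\qquad\text{for every }\eps>0 .
\end{equation}
\end{lemma}

\pf
Write $\bar g=f_0+f_1$, with $f_0$ continuous and $f_1\in L^{1,q_n}$. The Hardy--Littlewood maximal function $\mathcal M$ of $|\partial f_1|$, formed in the compactified collar, lies in $L^{q_n}$. Suppose $\rho(1+\mathcal M)\to0$ along a sequence $z_i$. The gradient of $f_1\circ\iota_i$ has $L^1$ norm at most $C_R(\rho\mathcal M)(z_i)\to0$ on the Euclidean half ball of radius $R$. By the Poincar\'e and trace inequalities, along a subsequence the matrices $t^2\iota_i^*g$ and their traces converge in $L^1_{loc}$ to the same constant matrix. Its tangential block is the identity, so Lemma \ref{l11}(ii) applies.

It follows that $\rho(1+\mathcal M)\ge c(\eps)>0$ on $\Sigma_\eps$. Since $\rho^{-2s}d\mu=\rho^{-q_n}dv_\gamma\,d\rho$, this gives \eqref{thin}.
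\epf

\begin{lemma}\label{l13}
Given $l$ and $\delta>0$, the following holds for small $\eps$. If $\cG$ is any set of $\eps$-regular points, there is a smooth embedding $\phi$ of the $3$-neighborhood of $\cG$ into $X$, of displacement at most $C_o+1$, with $\|\phi^*g-g_o\|_{C^l}\le\delta$. Moreover $|\phi^*g-g_o|(z_i)\to0$ whenever $z_i\in\cG$ is $\eps_i$-regular and $\eps_i\to0$.
\end{lemma}

\pf
Let $\{z_a\}$ be a maximal $1$-separated subset of the $4$-neighborhood of $\cG$. For each $a$ choose an embedding $\phi_a$ showing that $z_a$ is $\eps_a$-regular, where $\eps_a$ is at most twice the infimum of the possible values. Then $\eps_a\le C\eps$. Suppose that $\eps_a,\eps_b\to0$ while $z_a,z_b$ stay a bounded distance apart. Any limit of $\phi_b^{-1}\phi_a$ is an isometry of $\HH$ of finite displacement, so $\phi_b^{-1}\phi_a$ converges smoothly to the identity on balls of any fixed radius.

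Let $\phi$ be the center of mass \cite{K} of the $\phi_a$ with respect to $g$, weighted by a partition of unity subordinate to the balls $B_{z_a}(2)$ and having bounded derivatives. As $\eps_a\to0$, $\phi_a^{-1}\phi$ converges smoothly to the identity at any bounded distance from $z_a$. This gives both estimates. If $\phi(z)=\phi(z')$, then $z$ and $z'$ are at most $2C_o+2$ apart. Since $\phi_a^{-1}\phi$ is $C^1$ close to the identity there, $z=z'$.
\epf

\section{Decay Estimates.}

This section compares $g$ with $g_o$ on a set of regular points. No rate of convergence is assumed.

\begin{proposition}\label{p21}
There is an $\eps>0$, depending only on $\Lambda$ and $g_o$, with the following property. Let $\cG$ be an open set of $\eps$-regular points and let $S$ be the $10$-neighborhood of its boundary in $X$. Assume that
\begin{equation}\label{hyp}
\mu(S\cap Z_j)=O(e^{-j}),\qquad \mu(\cG\cap\Sigma_{\eps'}\cap Z_j)\to0\ \text{ for every }\eps'>0 .
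\end{equation}
Then there are a smooth metric $\tilde g=g_o+h$ on $X$ with $|h|+|\nabla h|\le\frac1{10}$, and an isometric embedding $\Psi:(\cG,\tilde g)\to(X,g)$ of displacement at most $C_o+2$, such that:

{\rm (a)} If $\int_S\rho^{-2s}d\mu<\infty$, then the function $z\mapsto\rho^{-2}\|h\|_{C^1(B_z(1))}$ lies in $L^s(\mu)$.

{\rm (b)} Near any point of $Y$ outside the closure of $S$, $|\nabla^jh|=O(\rho^{2+\alpha})$ for $j\le3$.
\end{proposition}

\pf
We fix a gauge, prove decay at some positive rate, and then improve the rate.

\step1
Take $\phi$ from Lemma \ref{l13}, with $l=n+7$. Let $\hat g=g_o+\zeta(\phi^*g-g_o)$, where $\zeta$ has bounded derivatives, equals 1 on the $2$-neighborhood of $\cG$ and is supported in the $3$-neighborhood. By \eqref{hyp} and the bounds on derivatives, $\sup_{B_z(R)}|\hat g-g_o|$ tends to $0$ in measure for each $R$.

For a small vector field $V$, the tension field of $\exp V:(X,\hat g)\to(X,g_o)$, parallel translated to the base point, has the form
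$$-(\nabla^*\nabla+n)V+\mathcal N(V).$$
Let $\chi(\rho)$ be a cutoff function which equals 1 near $Y$ and is supported where the left side of \eqref{model} is small. Then $\chi\mathcal N$ maps a small ball of $C^{n+6,1/2}$ into $C^{n+4,1/2}$ with small Lipschitz constant, and $\mathcal N(0)\to0$ as $\eps\to0$. The operator $\nabla^*\nabla+n$ is an isomorphism between these spaces, by the maximum principle and Schauder estimates. So $(\nabla^*\nabla+n)V=\chi\mathcal N(V)$ has a unique small solution, which is smooth. If $\rho(z_i)\to0$ and $\hat g-g_o\to0$ on bounded neighborhoods of $z_i$, then any limit of $V$ there is a small solution of the same problem on $\HH$ with $\hat g=g_o=g_\HH$, and hence vanishes. Therefore $V$ tends to $0$ in measure.

Put $\tilde g=(\exp V)_*\hat g$ and $\Psi=\phi\circ(\exp V)^{-1}$. Then $h$ is as small as we please in $C^{n+4}$, and $h$, $\nabla h$, $\nabla^2h$ tend to $0$ in measure. Near $Y$ the identity map from $\tilde g$ to $g_o$ is harmonic, and
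\begin{equation}\label{src}
|\nabla^j(Ric_{\tilde g}+n\tilde g)|\le C(\rho^{2+\alpha}+1_S),\qquad j\le n+1 .
\end{equation}

\step2
We claim that there is a $\delta=\delta(n)>0$ such that
\begin{equation}\label{first}
\int_{Z_j}|h|^2d\mu=O(e^{-\delta j}).
\end{equation}
Let $e_0=\rho\partial_\rho,e_1,\dots,e_n$ be a $g_o$-orthonormal frame, and let $I-H$ be the matrix of $\tilde g^{-1}$ in the dual frame. Thus $H=h$ to first order. For $1\le i,j\le n$ write
$$H_{00}=a,\qquad H_{0i}=b_i,\qquad H_{ij}=k_{ij}+\tfrac1n(T-a)\delta_{ij},\qquad \tr k=0 .$$
The frame acts on these quantities by covariant differentiation in the metric $\rho^2g_o$. Put $D=(e_0,\dots,e_n)$, $\dv b=e_ib_i$, $(\dv k)_j=e_ik_{ij}$, and
$$\Delta=e_0^2-ne_0+\sum e_i^2,\qquad \beta=|a|+|b|+|T|+|DH|+|D^2H| .$$
Let $\eps_1$ be an upper bound for $|H|+\beta$, to be chosen depending only on $n$.

Identities valid for $g_o=g_\HH$ hold here up to $O(\rho)$, and so does integration by parts along $Y$. By \eqref{hyp}, these errors and the error \eqref{src} have integral at most $C'e^{-r_1}$ over $\{r\ge r_1\}$. Here $C'$ may depend on all the data; the other constants in this step depend only on $n$. We omit these errors from pointwise formulas, and so compute on $\HH$.

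The linearization of $2(Ric+ng)$ at $g_\HH$ is $LH+2\,{\rm Sym}\nabla\omega$. Here
$$LH=\nabla^*\nabla H-2H+2Tg_\HH ,$$
and $\omega$, the divergence of $H-\frac12Tg_\HH$, is up to sign the linearized tension field. From $\nabla_{e_i}e_j=\delta_{ij}e_0$, $\nabla_{e_i}e_0=-e_i$ and the fact that the frame is parallel along $e_0$, one finds
\begin{equation}\label{lin}
\begin{aligned}
-\tr LH&=\Delta T-2nT,\\
-(LH)_{00}&=\Delta a+4\dv b-2na,\\
-(LH)_{0j}&=\Delta b_j+2e_iH_{ij}-2e_ja-(n+1)b_j,\\
-(LH)_{ij}&=\Delta H_{ij}-2e_ib_j-2e_jb_i+2(a-T)\delta_{ij},\\
\omega_0&=e_0a+\dv b-(n+1)a+T-\tfrac12e_0T,\\
\omega_j&=e_0b_j+e_iH_{ij}-(n+1)b_j-\tfrac12e_jT .
\end{aligned}
\end{equation}
If $k$ is constant and $a,b,T$ vanish, then $\tilde g$ is hyperbolic and the identity map is harmonic. So the Einstein tensor $Ric+ng$, the tension field and its derivative are smooth functions of $(H,DH,D^2H)$ which vanish on the linear subspace $\beta=0$. They therefore differ from their linearizations by $O(\eps_1\beta)$, and all six expressions in \eqref{lin} are $O(\eps_1\beta)$.

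Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\mu)$ on $\{r_1\le r\le r_2\}$, with $r_1$ large, and put
$$\cR=\eps_1^{1/2}\|\beta\|^2+\eps_1^{-1/2}\Big(\int_{r=r_1}\beta^2+\int_{r=r_2}\beta^2+C'e^{-r_1}\Big).$$
We write $\approx$ and $\lesssim$ for equality and inequality up to an added term $O(\cR)$. Pairing the first line of \eqref{lin} with $T$ gives $\|T\|^2+\|DT\|^2=O(\eps_1^{1/2}\cR)$, and hence $(\|T\|+\|DT\|)\|\beta\|\approx0$. Pairing $\omega_0$ and $(LH)_{00}$ with $a$, and $\omega_j$ with $b_j$, gives in turn
$$(a,\dv b)\approx(n+1)\|a\|^2,\qquad \|Da\|^2\approx(2n+4)\|a\|^2,$$
$$Q:=(b,\dv k)\approx(n+1)\big(\|b\|^2-\tfrac1n\|a\|^2\big).$$
Since $(a,\dv b)\lesssim\|Da\|\|b\|$, the first two relations give $\|a\|^2\lesssim\frac{2n+4}{(n+1)^2}\|b\|^2$. Thus
$$\lambda_n\|b\|^2\lesssim Q,\qquad \lambda_n=n+1-\frac{2n+4}{n(n+1)} .$$
A trace-free symmetric matrix satisfies $|k\xi|^2\le\frac{n-1}{n}|k|^2|\xi|^2$. By G\aa rding's inequality on $Y$, it follows that $\|\dv k\|^2\lesssim\frac n{n+1}\|Dk\|^2$. Inserting these bounds in $2Q\le\lambda_n\|b\|^2+\lambda_n^{-1}\|\dv k\|^2$, we get
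\begin{equation}\label{Q}
4Q\lesssim\vartheta\|Dk\|^2,\qquad \vartheta=\frac{4n}{(n+1)\lambda_n}<1 .
\end{equation}
Indeed $\vartheta=18/19$ for $n=3$, and $\lambda_n>4$ for $n\ge4$. So far $\|a\|$, $\|Da\|$ and $\|b\|$ are controlled by $\|Dk\|$. Pairing $(LH)_{0j}$ with $b_j$ controls $\|Db\|$. Then \eqref{lin} controls $\|\Delta H\|$ and hence, after integration by parts, $\|D^2H\|$. Therefore
\begin{equation}\label{beta}
\|\beta\|^2\lesssim C\|Dk\|^2 .
\end{equation}

We cannot simply pair $(LH)_{ij}$ with $k$, because $k$ is not bounded by $\beta$. Instead let $K=(\delta_{ij}-H_{ij})$, and use the function
$$\Phi(K)=n\log(\tfrac1n\tr K)-\log\det K .$$
It is comparable to $|k|^2$, and satisfies $\Phi'(K)K=0$, $|\Phi'(K)|\le C|k|$. Its Hessian at $I$ is the inner product of the trace-free parts.

At a point where $K=I$, the $2$-jet of $H$ is $O(\beta)$, so the Einstein equation agrees with its linearization up to $O(\beta^2)$. By \eqref{lin}, its tangential part then reads
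\begin{equation}\label{K}
(e_0^2-ne_0)K=\sum_{l=1}^ne_l(Y^l)+\sigma K+O(\beta^2),
\end{equation}
where $\sigma$ is a scalar and
$$Y^l_{ij}=e_lH_{ij}-\delta_{li}(2b_j+\omega_j)-\delta_{lj}(2b_i+\omega_i).$$
At any other point, a linear change of the tangential coordinates makes $K=I$. Transforming back, we see that \eqref{K} holds everywhere, with $Y^l$ linear in $(DH,b)$. Its coefficients are smooth functions of $K$ which have the above values at $K=I$; moving them past $e_l$ costs only $O(\beta^2)$.

Apply $\Phi'(K)$ to \eqref{K} and integrate by parts along $Y$. The term $\sigma K$ drops out. In the resulting quadratic terms we may put $K=I$ and $\omega=0$, with an error $O(\eps_1\beta^2)$. For $E(r)=\int_Y\Phi(K)\,dv_\gamma$ this gives
$$\big[E'+nE\big]_{r_1}^{r_2}\approx\|Dk\|^2-4Q .$$
Note also that $|E'|\le\frac n2E+C\int_Y\beta^2$. Now use \eqref{Q} and \eqref{beta}, fix $\eps_1$ so small that $\eps_1^{1/2}\|\beta\|^2$ can be absorbed, and let $r_2\to\infty$. The terms at $r_2$ tend to $0$ by Step 1. So $\mathcal I(r_1)=\int_{r\ge r_1}\beta^2d\mu$ is finite, and
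$$\mathcal I+E\le-C\,\mathcal I'+C'e^{-r}.$$
Hence $\mathcal I(r)$, and then $\int_r^\infty E$, are $O(e^{-\delta r})$ with $\delta=\delta(n)$. This proves \eqref{first}.

\step3
Subtract the gauged Einstein equations of $\tilde g$ and $g_o$, in the harmonic gauge of \cite[Ch.~1]{L}. By \eqref{model} and \eqref{src}, $h$ satisfies near $Y$ a linear second order equation
$$\mathcal Lh=f,\qquad |\nabla^jf|\le C(\rho^{2+\alpha}+1_S),\quad j\le n+1 .$$
Fix $x_o\in Y$, and identify a small neighborhood of $x_o$ with a neighborhood of a boundary point of hyperbolic space. There the coefficients of $\mathcal L-L$ are small in $C^{n+1}$. Using a cutoff, we extend $\mathcal L$ to hyperbolic space as a small perturbation of $L$.

On the ball model, let $W^{j,t}_\tau$ be the space of tensors $v$ with $\sum_{i\le j}\int|\rho^{-\tau}\nabla^iv|^t\rho^n\,dv_{\HH}<\infty$, and let $C^{j,1/2}_\tau=\rho^\tau C^{j,1/2}$. The operator $L$ has indicial radius $n/2$ and no $L^2$ kernel. So by \cite[Thm.~C, Prop.~D]{L} the maps
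$$L:W^{n+3,t}_\tau\to W^{n+1,t}_\tau,\qquad L:C^{3,1/2}_\tau\to C^{1,1/2}_\tau$$
are isomorphisms for $0<\tau<n$, $1<t<\infty$. For small $\eps$ the same is true of $\mathcal L$ on the finitely many spaces used below.

Suppose that near $x_o$, in one of these scales, $h$ has weight $\tau>0$ and $f$ has weight $\tau'<n$, where $\tau<\tau'\le\tau+1$. If $\psi$ is a cutoff function which is smooth up to $Y$, its derivatives are $O(\rho)$, so $\mathcal L(\psi h)$ has weight $\tau'$. Surjectivity at weight $\tau'$ and injectivity at weight $\tau$ show that $\psi h$ has weight $\tau'$.

By \eqref{first}, the $C^{n+4}$ bound and interpolation, $h$ lies locally in $W^{n+3,t}_{\tau_o}$ for some $\tau_o=\tau_o(n,t)\in(0,1)$. For (a), take $t=s$, pass through the weights $\tau_o,1,2$, and apply Sobolev embedding on unit balls. For (b), take $t=2n$ and pass from $\tau_o$ to $1$. Sobolev embedding gives $h\in C^{3,1/2}_{1/2}$ near $x_o$. Then pass through the weights $\frac12,\frac32,2,2+\alpha$, all of which are less than $n$.
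\epf

\begin{remark}\label{r22}
{\rm Lemma \ref{l11} uses \eqref{ein} only near the limit points of $z_i$ in $Y$, and Proposition \ref{p21} uses it only within distance $C_o+5$ of $\cG$. This will allow us to localize in \S4.}
\end{remark}

\section{Boundary Regularity.}

In this section we prove Theorem \ref{t1}. Put $\nu=\frac{n-2}2$ and $2^*=\frac{2n}{n-2}$, so that $2^*$ is the exponent conjugate to $s$. With $\cG$, $h$, $\Psi$ as in Proposition \ref{p21} and $R\ge3$, define
$$\cE(z)=\rho^\alpha+\rho^{-2}\sup_{B_z(R)}\big(|h|+|\nabla h|+1_{X\setminus\cG}\big),\qquad \cE^*(x)=1+\sup_{\rho\le1}\cE(x,\rho).$$
If $\rho^2\cE^*(x)<1$, then the ball of radius $R$ about $(x,\rho)$ lies in $\cG$, and $|h|+|\nabla h|\le\rho^2\cE^*(x)$ on it. For an open set $U\subset Y$, consider the condition
\begin{equation}\label{E}
\cE\in L^s(U\times(0,1],\mu)\quad\text{and}\quad \cE^*\in L^s(U),\qquad\text{for every }R .
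\end{equation}
Under this condition, Laplacian comparison passes to the boundary, even if the singular set accumulates at every point of $U$.

\begin{proposition}\label{p31}
Assume \eqref{E}. Let $f$ be a Lipschitz function on $W=U\times(0,\rho_1)$ with the following properties.

{\rm (i)} At almost every $(x,\rho)$, the $g$-gradient of $f$ is the terminal velocity of a unit speed minimizing $g$-geodesic which starts in a fixed compact subset of $X$ and stays within a fixed distance of $\{x\}\times[\rho,\infty)$.

{\rm (ii)} The integrals $\int_{W\cap Z_j}e^{-nf}dv_g$ are bounded.

{\rm (iii)} $\Delta_gf\le n+Fe^{-2f}$ weakly, where $F$ is bounded and continuous up to $U$.

\noindent
Then the limit
$$u(x)=\lim_{\rho\to0}\big(\rho^{-1}e^{-f(\Psi(x,\rho))}\big)^\nu$$
exists in $(0,\infty)$ for almost every $x\in U$. It lies in $L^{2^*}_{loc}(U)$ and satisfies, in the sense of distributions,
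\begin{equation}\label{sub}
-\Delta_\gamma u+\nu Ju\le\nu F\,u^{\frac{n+2}{n-2}} .
\end{equation}
\end{proposition}

\pf
We work over a relatively compact coordinate ball in $U$, with $\rho$ small and $R$ large. Let $\cG_1$ be the set of points at distance more than 1 from $X\setminus\cG$. Since $f\circ\Psi-f$ is bounded, a cutoff function interpolates between $f\circ\Psi$ and $f$. This gives a Lipschitz function $\tilde f$, equal to $f\circ\Psi$ on $\cG_1$, with $\tilde f-f$ bounded. We claim that almost everywhere
\begin{equation}\label{grad}
|\partial_r\tilde f-1|(x,\rho)\le C\rho^2\cE^*(x).
\end{equation}

Put $\ell=c_1\cE^*(x)^{-1/2}$, with $c_1$ small. The claim is trivial unless $\rho/\ell$ is small. In that case take the geodesic in (i) which ends at $\Psi(x,\rho)$, and consider its part after its last visit to $\{\rho=\ell\}$. If $R$ is large, this part is the image under $\Psi$ of a $\tilde g$-geodesic $c$ in $\cG$, along which $|h|+|\nabla h|\le C\rho^2\ell^{-2}$. The curve $c$ spends a bounded time in each layer, so $\int_c\rho\le C\ell$. Let $\xi$ be its momentum, and $\xi'$ the vector of components of $\xi$ in the coordinates of $Y$. Then $|\xi'|\le C/\rho$, and Hamilton's equations give
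$$|\dot\xi'|\le C\rho^2|\xi'|^2+C\rho^{-1}(|h|+|\nabla h|)\le C\rho\,(|\xi'|+\ell^{-2}).$$
Initially $|\xi'|\le C/\ell$, and by Gronwall's inequality such a bound holds along all of $c$. Since $|\xi|_{\tilde g}=1$, we get $\xi(\partial_r)=\pm1+O(\rho^2\ell^{-2})$. The sign cannot change in the region where $\rho/\ell$ is small, and $c$ enters this region with $r$ increasing. So the sign is $+$, which proves \eqref{grad}.

Let $w=e^{\nu(r-\tilde f)}$. By \eqref{grad}, $w(x,\rho)\to u(x)\in(0,\infty)$ for almost every $x$. By (ii), $\tilde f$ is bounded below and
\begin{equation}\label{w}
\int_{Z_j}w^{2^*}d\mu\le C .
\end{equation}
In particular $u\in L^{2^*}_{loc}$. On $\cG_1$ we have $|d\tilde f|_{\tilde g}=1$, so by (iii) the function $v=e^{-\nu\tilde f}=\rho^\nu w$ satisfies, weakly,
\begin{equation}\label{v}
\Delta_{\tilde g}v+\nu(n-\nu)v+\nu(F\circ\Psi)\rho^2w^{2/\nu}v\ge0 .
\end{equation}

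Let $\eta\ge0$ be a test function on $Y$. Let $\chi(r)=\chi_1(r/N)$, where $\chi_1\ge0$ is smooth, supported in $[1,2]$ and has integral 1. Put $\Xi=\rho^\nu\eta\chi$. We have
$$\Delta_{g_o}=\partial_r^2+\big(n+\rho^2J+O(\rho^{2+\alpha})\big)\partial_r+\rho^2\Delta_{\gamma^o_\rho},\qquad dv_{g_o}=\rho^{-n}(1+O(\rho^2))\,d\mu .$$
Since $n-2\nu=2$, it follows that
$$(\Delta_{g_o}+\nu(n-\nu))\Xi=\rho^{\nu+2}\big\{\eta\,(e^{2r}\chi')'+\chi(\Delta_\gamma\eta-\nu J\eta)+O(\rho^\alpha+N^{-1})\big\}.$$
Test \eqref{v} against $\zeta\Xi$, where $\zeta$ has bounded gradient, is supported in $\cG_1$, and equals 1 at distance at least 2 from $X\setminus\cG$. The weak form of \eqref{v} involves no derivative of $\tilde g$, and $|dv|\le Cv$. Hence replacing $\tilde g$ by $g_o$, and $\zeta$ by 1, changes it by at most $C\int w\,\cE\,d\mu$, the integral being over the support of $\Xi$. Replacing $F\circ\Psi$ by $F$ costs $o(N)$, by \eqref{w}. After integration by parts we obtain
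\begin{multline}\label{test}
\int\chi w\big(\Delta_\gamma\eta-\nu J\eta+\nu Fw^{2/\nu}\eta\big)d\mu\\
\ge\int\eta\chi'e^{2r}\partial_rw\,d\mu-C\int_{N\le r\le2N}w\,(\cE+N^{-1})\,d\mu-o(N).
\end{multline}
By \eqref{grad}, $e^{2r}|\partial_rw|\le Cw\cE^*$. By \eqref{E}, \eqref{w} and H\"older's inequality, $\int_{Z_j}w\cE^*d\mu$ is bounded and $\int_{Z_j}w\cE\,d\mu\to0$. So the right side of \eqref{test} is $o(N)$. Divide by $N$ and let $N\to\infty$. The functions $w$ and $w^{1+2/\nu}=w^{2^*-1}$ are uniformly integrable by \eqref{w}, and \eqref{sub} follows.
\epf

\noindent{\bf Proof of Theorem \ref{t1}:}
By Lemma \ref{l12}, Proposition \ref{p21}(a) applies to $\cG=X\setminus\Sigma_\eps$. Together with \eqref{thin}, it shows that $\cE\in L^s(\mu)$ for every $R$. The value $\cE(z)$ is bounded by a multiple of the infimum over $B_z(1)$ of the same function formed with $R+1$. So $\cE^*\in L^s(Y)$ as well, and \eqref{E} holds with $U=Y$. Fix $x_o\in Y$. We will show that for every $\eps'>0$ all points sufficiently close to $x_o$ are $\eps'$-regular.

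\step1
Choose small balls $U\Subset U_1$ about $x_o$ and put $W=U_1\times(0,\rho_1)$. By \eqref{morse}, we may assume that minimizing $g$-geodesics between points of $W$ stay in the region where \eqref{ein} holds. For $p\in W$ put $d_p=d(p,\cdot)$ and $f=d_p-\log2$. This function satisfies the hypotheses of Proposition \ref{p31} on $W\cap\{\rho<\rho(p)/2\}$. Property (i) follows from \eqref{morse}. Property (iii) is the comparison $\Delta_gd_p\le n\coth d_p$, with $F=n/2$ on $Y$. Finally, in polar coordinates at $p$, Bishop's inequality bounds $e^{-nf}dv_g$ by the product of arclength and the measure on the unit sphere. This gives (ii), since a minimizing geodesic spends a bounded time in each layer. We obtain positive functions $u_p$ on $U$ with
\begin{equation}\label{yam}
-\Delta_\gamma u_p+\nu Ju_p\le\tfrac{n(n-2)}4u_p^{2^*-1},
\end{equation}
\begin{equation}\label{ratio}
\frac{u_{p'}(x)}{u_p(x)}=\lim_{\rho\to0}\exp\big(\nu(d_p-d_{p'})(\Psi(x,\rho))\big)\le e^{\nu d(p,p')} .
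\end{equation}

For an open set $A\subset W$, let $\mathcal D_p(A)\subset S^n$ be the set of initial directions of minimizing geodesics from $p$ to points of $A$. By Bishop's inequality, the integral of $e^{-nf}dv_g$ over $A\cap\{d_p<N\}$ is at most $N|\mathcal D_p(A)|$. Suppose $E\subset U$, and that for almost every $x\in E$ the point $\Psi(x,\rho)$ lies in $A$ for all small $\rho$. Pull the integral back by $\Psi$, divide by $N$ and apply Fatou's lemma. Along almost every vertical line $h\to0$ and $d_p\circ\Psi-r$ is bounded, so we get
\begin{equation}\label{vol}
\int_Eu_p^{2^*}dv_\gamma\le|\mathcal D_p(A)| .
\end{equation}
In particular $V(p):=\int_Uu_p^{2^*}dv_\gamma\le\omega_n$, where $\omega_n=|S^n|$. By \eqref{ratio}, $V$ is continuous.

The mass of $u_p^{2^*}$ lives at the scale of $p=(x_p,\rho_p)$. Suppose that $\rho_p\le\ell<\rho_1$ and $d_\gamma(x,x_p)\ge\ell$. By \eqref{morse}, a minimizing geodesic from $p$ to a point near $x$ passes within bounded distance of $p'=(x_p,\ell)$. Hence $u_p(x)\le Ce^{-\nu d(p,p')}u_{p'}(x)$. The same holds with $p'=(x',\ell')$ if $x'\in U$ and $d_\gamma(x,x')\le\ell'\le\rho_p$. Since $V(p')\le\omega_n$, it follows that
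\begin{equation}\label{tight}
\int_{d_\gamma(x,x_p)\ge\ell}u_p^{2^*}\le C\Big(\frac{\rho_p}{\ell}\Big)^{n/\Lambda},\qquad
\int_{d_\gamma(x,x')\le\ell'}u_p^{2^*}\le C\Big(\frac{\ell'}{\rho_p}\Big)^{n/\Lambda}.
\end{equation}
The integrals are taken within $U$, and $C$ depends only on $\Lambda$ and $g_o$.

\step2
We claim that
\begin{equation}\label{mass}
V(p)\to\omega_n\qquad\text{as }p\to x_o .
\end{equation}
Write \eqref{yam} as $-\Delta_\gamma u_p\le\psi$, where $\psi\in L^s(U)$, and let $v\in L^{1,2}_0(U)$ solve $-\Delta_\gamma v=\psi$. Then $u_p-v$ is subharmonic, so $\max(u_p-v,-j)$ is subharmonic and locally bounded. Thus $u^j=\max(u_p,v-j)$ is a positive function in $L^{1,2}_{loc}$ with $-\Delta_\gamma u^j\le\psi$. Test this inequality with $\eta^2u^j$, where $\eta$ is a cutoff function equal to 1 near $x_o$, and let $j\to\infty$. The result is
\begin{equation}\label{en}
\int|d(\eta u_p)|^2\le\tfrac{n(n-2)}4V(p)+C_\eta\int_Uu_p^2 .
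\end{equation}
As $p\to x_o$, \eqref{tight} and H\"older's inequality give $\int_Uu_p^2\to0$ and $\int(\eta u_p)^{2^*}-V(p)\to0$. The sharp Sobolev inequality on $\RR^n$, \cite{T}, is
\begin{equation}\label{sob}
\int|d\varphi|^2\ge\tfrac{n(n-2)}4\,\omega_n^{2/n}\|\varphi\|_{2^*}^2 .
\end{equation}
It holds on the support of $\eta$ up to a factor close to 1, if this support is small. Hence every limit value $V_*$ of $V$ at $x_o$ satisfies $\omega_n^{2/n}V_*^{1-2/n}\le V_*\le\omega_n$. So $V_*$ is $0$ or $\omega_n$. The set of limit values is connected, and it is therefore enough to find a positive one.

Choose $x_1$ arbitrarily close to $x_o$ which is a point of density of $\{\cE^*\le m\}$ for some $m$. Let $p=(x_1,\rho)$, with $m\rho^2$ small. Suppose $d_\gamma(x,x_1)\le\rho$ and $\cE^*(x)\le m$. Then $d_p(\Psi(x,\rho))\le C$, and the curve $\Psi(\{x\}\times[\rho',\rho])$ has $g$-length at most $\log(\rho/\rho')+1$. So $u_p(x)\ge c\rho^{-\nu}$, with $c$ independent of $x_1$ and $m$. For small $\rho$ this gives a uniform positive lower bound on $V(p)$, and \eqref{mass} follows.

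\step3
Let $z_i\to x_o$ and $\iota_i=\iota_{z_i}$. Passing to a subsequence, assume that $\iota_i^*d\to d_\infty$ locally uniformly on $\HH$. For $z\in\HH$ put
$$u_{z,i}(y)=\rho(z_i)^\nu\,u_{\iota_i(z)}(\iota_i(y,0)),$$
extended by $0$ to $\RR^n$. By \eqref{mass} and \eqref{en}, after multiplication by suitable cutoff functions this is a minimizing sequence for \eqref{sob}. By Lions' theorem \cite[Thm.~I.1]{Li}, such a sequence is precompact in $L^{2^*}$ up to translations and dilations. By \eqref{tight}, no translations or dilations are needed. The positive minimizers of mass $\omega_n$ are the functions
$$\mathcal U_{(y_o,t)}(y)=\Big(\frac{2t}{t^2+|y-y_o|^2}\Big)^\nu,\qquad (y_o,t)\in\HH .$$
So along a subsequence $u_{z,i}\to\mathcal U_{\Theta(z)}$ in $L^{2^*}$, for all $z$ in a countable dense subset of $\HH$. The bounds \eqref{tight} pass to the limit and bound $d_\HH(z,\Theta(z))$ in terms of $\Lambda$ and $g_o$ alone. We may assume that $C_o-1$ was chosen larger than this bound.

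The functions $\mathcal U_z$ are powers of the Poisson kernel, and $\sup\mathcal U_{z'}/\mathcal U_z=e^{\nu d_\HH(z,z')}$. Hence \eqref{ratio} gives $d_\HH(\Theta z,\Theta z')\le d_\infty(z,z')$. For the opposite inequality fix a small $\delta>0$, let $p=\iota_i(z)$, $p'=\iota_i(z')$, and put
$$A=W\cap\{d_p>d(p,p')+\delta\}\cap\{d_p-d_{p'}<d(p,p')-\delta\}.$$
By the triangle inequality, a minimizing geodesic from $p$ to a point of $A$ misses the $g$-ball $A'$ of radius $\delta/2$ about $p'$. So $\mathcal D_p(A)$ and $\mathcal D_p(A')$ are disjoint. By \eqref{bilip} and Bishop's inequality, $|\mathcal D_p(A')|\ge c>0$, with $c$ independent of $i$. Then \eqref{vol} and \eqref{mass} show that the set
$$\{u_{p'}\ge e^{\nu(d(p,p')-\delta)}u_p\}$$
has mass at least $c/2$ for the measure $u_p^{2^*}dv_\gamma$, when $i$ is large. Since the convergence in $L^{2^*}$ is strong, $d_\HH(\Theta z,\Theta z')\ge d_\infty(z,z')-\delta$.

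Thus $\Theta$ extends to an isometric embedding $(\HH,d_\infty)\to(\HH,d_\HH)$ of displacement at most $C_o-1$. Its image is closed, and is open by invariance of domain, so $\Theta$ is a homeomorphism. By Lemma \ref{l11}(i), $z_i$ is $\eps'$-regular for any given $\eps'$ and large $i$.

\step4
As $x_o$ and the sequence $z_i$ were arbitrary, each $\Sigma_{\eps'}$ is disjoint from a collar of $Y$. Apply Proposition \ref{p21} again, now with $\cG$ a thin collar. By part (b), the new embedding $\Psi$ satisfies $|\nabla^j(\Psi^*g-g_o)|=O(\rho^{2+\alpha})$ for $j\le3$. In coordinates, the derivatives of order $j\le3$ of $\rho^2(\Psi^*g-g_o)$ are $O(\rho^{2+\alpha-j})$. So $\rho^2\Psi^*g$ is $C^{2,\alpha}$ up to $Y$, with boundary metric $\gamma$. Since $\Psi$ has finite displacement, it extends by the identity on $Y$ to a homeomorphism onto a neighborhood of $Y$.
\epf

\begin{remark}
{\rm The value of $q_n$ comes from H\"older's inequality in \eqref{test}. Volume comparison controls $w$ in $L^{2^*}$, so the error $\cE$, which has size $\rho^{-2}$ on the singular set, is needed in $L^s$.}
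\end{remark}

\section{Geodesic Compactifications.}

We turn to Theorem \ref{t3}. The bound \eqref{bilip} is no longer assumed, and norms and covariant derivatives now refer to $g$. Write $g=dr^2+e^{2r}\gamma_r$, and put
$$A=\nabla^2r,\qquad B=A-(g-dr^2)=\tfrac12e^{2r}\partial_r\gamma_r,\qquad \theta=-\tr B=n-\Delta r .$$
The traced Riccati equation and \eqref{ein} give
\begin{equation}\label{mono}
\partial_r(e^{2r}\theta)=e^{2r}|B|^2 .
\end{equation}
The scalar curvature of $\bar g$ is $-2ne^{2r}\theta$, so this is the monotonicity formula of \cite[Prop.~1.4]{A2}.

Let $Y_o\subset Y$ be the set of full measure on which $g_{\rho_j}\to\gamma$. Fix $x_o\in Y_o$ and a chart of $Y$ at $x_o$. Let $\Gamma$ be the tensor whose components in this chart are the Christoffel symbols of $\gamma_r$.

\begin{lemma}\label{l41}
As $(x,r)\to(x_o,\infty)$, the curvature of $g$ remains bounded, $dv_{\gamma_r}/dv_\gamma\to1$, and
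$$|B|+|\nabla B|+|\Gamma|+\int_r^\infty\big(|\theta|+|B|^2+|d\theta|^2\big)(x,r')\,dr'\to0 .$$
\end{lemma}

\pf
By \eqref{mono}, $\theta\ge-2C_1e^{-2r}$ for some $C_1>0$. So the function
$$v=\log(dv_{\gamma_r}/dv_\gamma)+C_1e^{-2r}$$
satisfies $\partial_rv=-\theta-2C_1e^{-2r}\le0$. It tends to $0$ over $Y_o$. Hence $v\ge0$ over $Y_o$, and by continuity everywhere. Monotonicity and continuity also show that $v$ is bounded, and that $v\to0$ as $(x,r)\to(x_o,\infty)$. Integrating $\partial_rv$, and then $|B|^2=\partial_r\theta+2\theta$, we obtain on all of $Y$
\begin{equation}\label{L2}
\int_r^\infty(|\theta|+|B|^2)\le C(v+e^{-2r}).
\end{equation}
In particular $\gamma_r\ge e^{-C\sqrt r}\gamma_0$, so the projections to $Y$ of unit balls shrink uniformly as $r\to\infty$.

Next we bound the geometry. Let $\lambda(z)$ be the largest $\lambda\le1$ such that, on the ball of radius $\lambda$ about $z$, the curvature is bounded by $\lambda^{-2}$ and the injectivity radius is at least $\lambda$. By \cite[\S3]{A1} there are $c,\delta_o>0$, depending on $n$, such that $\lambda(z)\ge c\sigma$ whenever the ball of radius $\sigma\le1$ about $z$ has coordinates in which $g$ is within $\delta_o$ of the Euclidean metric in $C^0$.

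Let $z=(x,r)$ and $\lambda=\lambda(z)$. The Riccati equation for $A$ is solvable for time $\lambda/2$ in both directions, so $|A|\le C/\lambda$ on the ball of radius $\lambda/2$. For small $\delta$, the ball of radius $\delta\lambda$ about $z$ in its level set therefore has coordinates in which the induced metric is within $C\delta$ of Euclidean. Carry these coordinates along the vertical lines for time $t$, and dilate them by $e^t$. Suppose the right side of \eqref{L2} is at most $\eps$ on these lines, with $\eps(t+1)\le1$. Then $g$ is within $C\delta+C\sqrt{\eps(t+1)}$ of Euclidean on the ball of radius $\frac\delta4\min(1,e^t\lambda)$ about $(x,r+t)$. Choose $\delta$ small, then $t$ large, and then a neighborhood of $(x_o,\infty)$ on which $\eps$ is small. In a smaller neighborhood we get
$$\lambda(x,r+t)\ge\min\big(c\delta/4,\,2\lambda(x,r)\big).$$
By iteration from a compact set, $\lambda$ is bounded below there. Since $g$ is Einstein, its curvature and all derivatives of its curvature are bounded near $(x_o,\infty)$, and so are $A$ and $\nabla_{\partial_r}B$. Together with \eqref{L2}, this gives $B\to0$.

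Differentiate the Riccati equation $j$ times, $j=1,2$. The radial derivative of $\nabla^jA$ equals $-A$ acting on each of its slots, plus terms involving only the curvature, its derivatives and lower derivatives of $A$. Now $A\ge\frac12$ tangentially, $A(\partial_r,\cdot)=0$, and the purely radial component of $\nabla^jA$ vanishes. So, inductively, $\partial_r|\nabla^jA|\le-\frac12|\nabla^jA|+C$. Thus $\nabla B$ and $\nabla^2B$ are bounded, and $\nabla B\to0$ by interpolation.

Finally, let $d^T\theta$ be the tangential part of $d\theta$. The variation formula for Christoffel symbols and \eqref{mono} give
\begin{equation}\label{Gam}
\partial_r|\Gamma|\le-\tfrac12|\Gamma|+C|\nabla B|,\qquad \partial_r|d^T\theta|\le-2|d^T\theta|+C|B| .
\end{equation}
The remaining assertions follow from these inequalities, from $|\partial_r\theta|\le C|B|$ and from \eqref{L2}.
\epf

The lemma says that $\gamma_r$ varies slowly, but it still allows $\gamma_r$ to drift far from $\gamma$. The tangential Einstein equations rule this out.

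\begin{proposition}\label{p42}
If $x_o\in Y_o$, then $\gamma_r(x)\to\gamma(x_o)$ as $(x,r)\to(x_o,\infty)$.
\end{proposition}

\pf
Suppose not. There is convergence along the points $(x_o,-\log\rho_j)$, so by connectedness there are a small $\delta>0$ and a sequence of points $(x_1,r_1)\to(x_o,\infty)$ with $|\gamma_{r_1}(x_1)-\gamma(x_o)|=\delta$, as matrices in the chart. Below, $o(1)$ refers to this sequence. Since $\Gamma\to0$,
\begin{equation}\label{top}
\gamma_{r_1}(x)=\gamma_{r_1}(x_1)+o(1)\qquad\text{for }|x-x_1|\le e^{-r_1}.
\end{equation}
Let $\eta(x)=e^{nr_1/2}\eta_o(e^{r_1}(x-x_1))$, where $\eta_o$ is smooth, supported in the unit ball and $\int\eta_o^2=1$. By \eqref{top} and $|B|\le\frac12$, we have $|d\eta|\le Ce^{nr_1/2}e^{-(r-r_1)/2}$ for $r\ge r_1$. Hence $\iint|d\eta|^2\le C$, where $\iint$ denotes integration against $dx\,dr$ over $\{r\ge r_1\}$.

On an Einstein manifold, the Hessian intertwines the Laplacian on functions with the Lichnerowicz Laplacian $\Delta_L=\Delta+2\mathring R+2n$. Thus $\Delta_LA=-\nabla^2\theta$. The Riccati equation and $\Delta\,dr=-d\theta-n\,dr$ give
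$$\Delta_L(g-dr^2)=2\nabla_{\partial_r}B+d\theta\otimes dr+dr\otimes d\theta .$$
Therefore $|\Delta B+\nabla^2\theta|\le C(|B|+|\nabla B|)$. Pair $\Delta B+\nabla^2\theta$ with $\eta^2e^{-nr}B$ and integrate by parts. The measure $e^{-nr}dv_g$ is comparable to $dx\,dr$ and the boundary terms are $o(1)$, so by Lemma \ref{l41}
$$\iint\eta^2|\nabla B|^2\le C\iint\big((\eta^2+|d\eta|^2)|B|^2+\eta^2|d\theta|^2\big)+o(1)=o(1).$$
With \eqref{Gam} and Lemma \ref{l41} again, this gives
\begin{equation}\label{carl}
\iint\eta^2\big(|\theta|+|B|^2+|\Gamma|^2\big)=o(1).
\end{equation}

Let $\Phi$ be a smooth function of symmetric matrices, equal to 1 near $\gamma(x_o)$ and supported within distance $\delta/2$ of it. Put $m(r)=\int\eta^2\Phi(\gamma_r)\,dx$. Where $\gamma_r$ lies in the support of $\Phi$, the tangential Einstein equations read
$$\partial_r^2\gamma_r+n\,\partial_r\gamma_r=2e^{-2r}Ric_{\gamma_r}+O(|\theta|+|B|^2),$$
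and $e^{-2r}(Ric_{\gamma_r})_{ij}=e^{-2r}(\partial_l\Gamma^l_{ij}-\partial_j\Gamma^l_{il})+O(|\Gamma|^2)$. One integration by parts in $x$ yields
$$|m''+nm'|\le C\int\Big(\eta^2\big(|\theta|+|B|^2+|\Gamma|^2\big)+|\eta||d\eta||\Gamma|\Big)dx .$$
By \eqref{carl}, the integral of the right side over $[r_1,\infty)$ is $o(1)$. By \eqref{top}, $m(r_1)=m'(r_1)=0$. So $m'+nm$, and hence $m$, is $o(1)$ uniformly on $[r_1,\infty)$. On the other hand $\Phi(\gamma)=1$ on the support of $\eta$, so $m(-\log\rho_j)\to1$ by dominated convergence. This is a contradiction.
\epf

\noindent{\bf Proof of Theorem \ref{t3}:}
Let $x_o\in Y_o$. By Proposition \ref{p42}, we may interpolate between $g_\rho$ and $\gamma^o_\rho$ to obtain a metric on $X$ which equals $g$ near $x_o$, has the form \eqref{nf} near $Y$, and satisfies \eqref{bilip} with $\Lambda=2$. In view of Remark \ref{r22}, the results of \S\S1--2 apply to this metric near $x_o$, and so does Proposition \ref{p31}.

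By Proposition \ref{p42} and Lemma \ref{l11}(ii), each point of $Y_o$ near $x_o$ has, for every $\eps'$, a neighborhood consisting of $\eps'$-regular points. So a small box $\cG=U_1\times(0,\rho_1)$, with $U_1$ a coordinate ball about $x_o$, consists of $\eps$-regular points. It satisfies the first condition in \eqref{hyp} because $\partial U_1$ is smooth, and the second by dominated convergence. By Proposition \ref{p21}(b), condition \eqref{E} holds on a smaller ball $U$ about $x_o$.

Fix $r_1\ge0$. By \eqref{mono}, for $r\ge r_1$ we have
$$\Delta r\le n+Fe^{-2r},\qquad F(x)=-e^{2r_1}\theta(x,r_1).$$
Thus Proposition \ref{p31} applies to $f=r$. The resulting function $u$ equals 1 almost everywhere. Indeed, as $z\to x\in Y_o\cap U$, both $\iota_z^*g$ and $\iota_z^*\tilde g$ tend to $g_\HH$ locally uniformly. Any limit of $\iota_z^{-1}\Psi\iota_z$ is then an isometry of finite displacement, hence the identity, and so $r(\Psi(z))-r(z)\to0$. Now \eqref{sub} says that $J\le F$ on $U$. In particular
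\begin{equation}\label{final}
e^{2r_1}\theta(x,r_1)\le-J(x)
\end{equation}
at $x=x_o$. Both sides of \eqref{final} are continuous in $x$, and $Y_o$ is dense. So \eqref{final} holds for all $x\in Y$ and all $r_1\ge0$.

By \eqref{mono} and \eqref{final}, $\int_0^\infty e^{2r}|B|^2dr$ is bounded on $Y$. Hence $\int_r^\infty|B|\le Ce^{-r}$, and $\gamma_r$ converges uniformly to a continuous metric, which must be $\gamma$. Thus $\bar g$ is continuous, and Theorem \ref{t1} and Corollary \ref{c2} apply.

Finally let $\gamma$ be smooth, and let $\Psi_1$ be the change of coordinates in Corollary \ref{c2}(ii). It is the composite of the map of Theorem \ref{t1} with the $C^1$ collar diffeomorphism of \cite{CDLS}, which fixes $Y$. So it has finite displacement, and as above $r\circ\Psi_1-r\to0$ at $Y$. For the metric $\Psi_1^*g$, both $r$ and $r\circ\Psi_1$ have unit gradient, and their gradient lines run out to $Y$. Along a gradient line of either function, that function minus the other is non-decreasing and tends to $0$, so it is non-positive. Hence $r\circ\Psi_1=r$ near $Y$. It follows that $\Psi_1$ maps vertical lines to vertical lines. It fixes their endpoints, and so it is the identity near $Y$.
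\epf

\end{document}
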